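\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\R{\mathbb R}
\def\rank{{\rm rank}}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Matrix completion by singular value thresholding:\\ an elementary proof of the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a low rank matrix from noisy entries revealed
independently, with possibly unequal probabilities. Klopp (2015) bounded the
error of a variant of the \texttt{softImpute} algorithm in this model and
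deduced a rate of convergence with no logarithmic factor. The proof combines
symmetrization, the contraction principle, Talagrand's concentration
inequality and peeling. We obtain the same error bound, in a slightly stronger
form, from one inequality for Bernoulli variables, which is proved in half a
page by changing one coordinate at a time. Beyond this inequality, the argument
needs only basic linear algebra and Markov's inequality.
\end{abstract}

\section{Introduction}\label{introduction}

In matrix completion, a few entries of a large matrix are revealed, usually
with noise, and the task is to estimate all of them. This is possible when the
rank is small. Nuclear norm minimization was first analysed for this purpose by
Cand\`es and Recht \cite{CR}. For noisy observations, Koltchinskii et al.\
\cite{KLT}, Negahban and Wainwright \cite{NW} and Klopp \cite{Klopp14} obtained
rates that are optimal up to a logarithm of the dimension.

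A convenient way to compute a low rank estimate is to alternate between filling
in the missing entries and shrinking the singular values, as in the
\texttt{softImpute} algorithm of Mazumder et al.\ \cite{MHT}. Klopp
\cite{Klopp15} added a truncation step and a stopping rule, and proved a general
bound on the error of the output \cite[Theorem 2]{Klopp15}. That theorem
controls the error in terms of the operator norms of two random matrices. The
log-free rate follows when these norms are estimated by the inequality of
Bandeira and van Handel \cite{BvH}.

Most of the work in \cite{Klopp15} goes into restricted strong convexity, that
is, into showing that a bounded, nearly low rank matrix cannot be large overall
and small on the observed entries. Our aim is to give a proof of the theorem in
which this step is short and elementary.

\subsection{Contributions and Related Work}

We give a self-contained proof of \cite[Theorem 2]{Klopp15}, for the same
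estimator and under the same assumptions. It rests on the following inequality.
If the $\eta_i$ are independent Bernoulli variables with means $\pi_i$, the
$\epsilon_i$ are independent random signs and $K\subset[-1,1]^N$, then
\begin{equation}\label{intro_key}
\log\bE\exp\Big\{\sup_{x\in K}\sum_i\Big(\frac{\pi_i}{2}-\eta_i\Big)x_i^2\Big\}
\leq 2\,\bE\sup_{x\in K}\sum_i\epsilon_i\eta_ix_i .
\end{equation}
The left side is an exponential moment, while the right side is a plain
expectation of a linear process. Markov's inequality therefore gives a uniform
high probability bound at once, and we need this bound for a single set $K$. The
reason \eqref{intro_key} is easy is that we ask only for a lower bound on
$\sum_i\eta_ix_i^2$, and only for half of its mean. The resulting error bound
holds at every confidence level, and it does not contain the additive $\log d$
term of \cite{Klopp15}.

The earlier proofs that we know use more machinery. The argument of \cite{NW}
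involves covering numbers, concentration and peeling. In \cite{Klopp14,Klopp15}
the covering argument is avoided: the class of matrices is peeled into shells,
and each shell is treated by symmetrization, contraction and a concentration
inequality. This scheme remains in use, see for example \cite{FLO}. Liu and Weng
\cite{LW}, who remove the logarithm for sampling with replacement, improve the
remainder term by peeling with respect to the sup-norm and the nuclear norm, as
in \cite{Wainwright}. For star-shaped classes, peeling can be replaced by a
rescaling, as in Mendelson \cite{Mendelson}. We borrow this device. By itself it
leaves symmetrization, contraction and concentration in place, and it is these
three that \eqref{intro_key} replaces.

Inequality \eqref{intro_key} has several relatives. Giving up a fraction of the
mean is the idea behind shifted and offset processes \cite{LM,LRS,ZH}. Kanade et
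al.\ \cite{KRV} bound the exponential moments of the suprema of shifted
multiplier processes in terms of their expectations. The first half of our
induction step trades an exponential moment for an expectation under halved
sampling probabilities. It is a lower tail counterpart of the bicriterion
inequality of Alon et al.\ \cite{Alon}, which is proved there by the entropy
method. The second half adapts the comparison of two maximizers from the
classical proof of the contraction principle \cite[Theorem 4.12]{LT}. What we
add is the observation that the two halves fit together in a single induction.
We have not found \eqref{intro_key}, or this proof of it, in the literature. The
deterministic part of our argument is a condensed form of the standard one
\cite{RFP,NW,Klopp15}.

\subsection{Organisation of the paper}

Section \ref{preliminaries} fixes the model and the notation. Section
\ref{svt} recalls the algorithm and states the results. The main theorem is
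proved in Appendix \ref{proof_general} and inequality \eqref{intro_key} in
Appendix \ref{proof_key}; these two appendices form the whole proof and use no
outside result. Appendix \ref{proof_rate} derives the explicit rates with the
help of \cite{BvH}, as is done in \cite{Klopp15}. The minimax lower bound of
\cite{Klopp15} is a separate statement, which we do not revisit.

\section{Preliminaries}\label{preliminaries}

\subsection{Model and sampling scheme}

Let $M_0\in\R^{m_1\times m_2}$ be the matrix to be estimated. The data form the
matrix $Y$ with entries
\[
Y_{ij}=\eta_{ij}\big((M_0)_{ij}+\xi_{ij}\big),
\]
together with the set $\Omega=\{(i,j):\eta_{ij}=1\}$. Here $\eta_{ij}$ is a
Bernoulli variable with mean $\pi_{ij}$, $\xi_{ij}$ is the noise, and all these
variables are independent. The assumptions are those of \cite{Klopp15}.

\begin{Assumption}\label{noise}
For all $(i,j)$, $\bE\xi_{ij}=0$, $\bE\xi_{ij}^2=\sigma^2$ and $|\xi_{ij}|\leq b$,
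where $b>0$.
\end{Assumption}

\begin{Assumption}\label{sampling}
The sampling probabilities satisfy $\min_{i,j}\pi_{ij}\geq p>0$.
\end{Assumption}

Throughout, $L$ is an upper bound on all row sums and column sums of
$(\pi_{ij})$, and $n=\sum_{i,j}\pi_{ij}$ is the mean size of $\Omega$.

\subsection{Notation}

\begin{itemize}
\item We put $m=m_1\wedge m_2$, $M=m_1\vee m_2$, $d=m_1+m_2$ and $r=\rank(M_0)$.
The letter $C$ stands for a numerical constant which may change from line to line.
\item The Frobenius, nuclear, operator and entrywise maximum norms are written
$\|A\|_2$, $\|A\|_*$, $\|A\|$ and $\|A\|_\infty$. The product
$\langle A,B\rangle=\sum_{i,j}A_{ij}B_{ij}$ satisfies
$|\langle A,B\rangle|\leq\|A\|\,\|B\|_*$.
\item The weighted norm is $\|A\|_{L_2(\Pi)}^2=\sum_{i,j}\pi_{ij}A_{ij}^2$. Under
Assumption \ref{sampling},
\begin{equation}\label{norms}
\|A\|_2^2\leq p^{-1}\|A\|_{L_2(\Pi)}^2 .
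\end{equation}
\item $A_\Omega$ has entries $\eta_{ij}A_{ij}$, and $A_{\bar\Omega}=A-A_\Omega$.
\item If $W=\sum_js_ju_jv_j^T$ is a singular value decomposition, then
$S_\lambda(W)=\sum_j(s_j-\lambda)_+u_jv_j^T$.
\item With independent uniform signs $\epsilon_{ij}$, independent of everything
else, we set
\[
\Sigma=(\eta_{ij}\xi_{ij}),\qquad \Sigma_R=(\eta_{ij}\epsilon_{ij}),\qquad
\rho=\bE\|\Sigma_R\| .
\]
\end{itemize}

\section{The Singular Value Thresholding Algorithm}\label{svt}

\subsection{Algorithm}

The procedure of \cite{Klopp15} takes a threshold $\lambda>0$ and a number
$a>0$ with $\|M_0\|_\infty\leq a$.

\medskip
\noindent\textbf{Algorithm 1.} Start from $B=0$ and iterate the following steps.
\begin{itemize}
\item[(i)] Set $\hat M=S_\lambda(Y+B_{\bar\Omega})$.
\item[(ii)] If $\|(\hat M-B)_{\bar\Omega}\|<\lambda/3$ and
$\|\hat M-B\|_\infty<a$, stop and return $\hat M$.
\item[(iii)] Otherwise, replace $B$ by $\hat M$ with its entries clipped to $[-a,a]$.
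\end{itemize}

Since $\|B\|_\infty\leq a$ at all times, the output satisfies
\begin{equation}\label{output}
\hat M=S_\lambda(Y+B_{\bar\Omega}),\qquad
\|(\hat M-B)_{\bar\Omega}\|\leq\lambda/3,\qquad
\|\hat M-M_0\|_\infty\leq 3a .
\end{equation}
Nothing else about the algorithm will be used. Like the error bounds of
\cite{Klopp15}, our statements concern the returned matrix; they do not address
whether or when the stopping rule is met.

\subsection{Upper bound on the estimation error}

We begin with the general bound, whose proof is in Appendix \ref{proof_general}.

\begin{Theorem}\label{thm_general}
Suppose that Assumption \ref{sampling} holds and $\|M_0\|_\infty\leq a$. For each
$t>0$ there is an event of probability at least $1-e^{-t}$, depending only on
$\Omega$, on which, whenever $\lambda\geq3\|\Sigma\|$,
\begin{equation}\label{bound_t}
\|\hat M-M_0\|_{L_2(\Pi)}^2\leq C\big\{p^{-1}r\,(\lambda^2+a^2\rho^2)+a^2t\big\}.
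\end{equation}
Moreover, with probability at least $1-1/d$, whenever $\lambda\geq3\|\Sigma\|$,
\begin{equation}\label{bound_d}
\|\hat M-M_0\|_{L_2(\Pi)}^2\leq C\,p^{-1}\big\{r\,(\lambda^2+a^2\rho^2)+a^2\big\}.
\end{equation}
\end{Theorem}

\begin{remark}
Theorem 2 of \cite{Klopp15} is \eqref{bound_d} with an extra term $\log d$ inside
the braces and with probability $1-8/d$, so it follows from Theorem
\ref{thm_general}. Its Frobenius norm version \cite[Corollary 3]{Klopp15} then
follows from \eqref{norms}.
\end{remark}

The probabilistic content of the theorem lies in the next lemma, proved in
Appendix \ref{proof_key}.

\begin{lemma}\label{key}
Let $\eta_1,\dots,\eta_N,\epsilon_1,\dots,\epsilon_N$ be independent, with $\eta_i$
Bernoulli of mean $\pi_i$ and $\epsilon_i$ uniform on $\{-1,1\}$. Then
\eqref{intro_key} holds for every nonempty compact set $K\subset[-1,1]^N$.
\end{lemma}

To make Theorem \ref{thm_general} explicit, it remains to bound $\|\Sigma\|$ and
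$\rho$. We quote the same result as \cite{Klopp15}. It is Corollary 3.12 and
Remark 3.13 of \cite{BvH}, applied with $\varepsilon=1/2$ to the symmetric
dilation of $W$.

\begin{proposition}[\cite{BvH}]\label{bvh}
There is a numerical constant $c^*>0$ with the following property. Let $W$ be an
$m_1\times m_2$ matrix with independent centered entries such that
$|W_{ij}|\leq\beta$, and suppose that all row sums and column sums of
$(\bE W_{ij}^2)$ are at most $v^2$. Then, for $s\geq0$,
\[
\bP\big(\|W\|>3\sqrt2\,v+c^*\beta s\big)\leq d\,e^{-s^2}.
\]
\end{proposition}

With the threshold
\begin{equation}\label{lambda}
\lambda=3\big(3\sigma\sqrt{2L}+c^*b\sqrt{2\log d}\big)
\end{equation}
we recover \cite[Theorem 5]{Klopp15} and the log-free rate. Both statements are
proved in Appendix \ref{proof_rate}.

\begin{Theorem}\label{thm_rate}
Suppose that Assumptions \ref{noise} and \ref{sampling} hold,
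$\|M_0\|_\infty\leq a$, and $\lambda$ is given by \eqref{lambda}. With probability
at least $1-2/d$,
\[
p\,\|\hat M-M_0\|_2^2\leq\|\hat M-M_0\|_{L_2(\Pi)}^2
\leq C\,p^{-1}r\,\big\{(a\vee\sigma)^2L+a^2\log m+b^2\log d\big\}.
\]
\end{Theorem}

\begin{Corollary}\label{cor_rate}
If in addition $n\geq m\log d$, then, with the same probability,
\[
\frac{\|\hat M-M_0\|_2^2}{m_1m_2}\leq\frac{C\,r\,(a\vee b)^2L}{p^2m_1m_2}.
\]
When $p\leq\pi_{ij}\leq\mu p$ for all $(i,j)$ and we take $L=\mu pM$, the right
side equals $C\mu\,r\,(a\vee b)^2/(pm)$.
\end{Corollary}

\appendix

\section{Proof of Theorem \ref{thm_general}}\label{proof_general}

Write $\Delta=\hat M-M_0$, $D=\|\Delta\|_{L_2(\Pi)}$ and $\kappa=72\,r/p$, and
suppose that $\lambda\geq3\|\Sigma\|$. Steps 1 and 2 are deterministic.

\medskip
1. Let $\sum_js_ju_jv_j^T$ be a singular value decomposition of
$Y+B_{\bar\Omega}$. Thresholding removes from this matrix the part
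\[
G=Y+B_{\bar\Omega}-\hat M=\sum_j(s_j\wedge\lambda)\,u_jv_j^T .
\]
Thus $\|G\|\leq\lambda$ and $\langle G,\hat M\rangle=\lambda\|\hat M\|_*$, which gives
$-\langle G,\Delta\rangle\leq\lambda(\|M_0\|_*-\|\hat M\|_*)$. As
$Y=(M_0)_\Omega+\Sigma$, we have
\[
\Delta_\Omega=\Sigma+(B-\hat M)_{\bar\Omega}-G .
\]
The first two matrices on the right each have operator norm at most $\lambda/3$.
Taking the scalar product with $\Delta$, we get
\begin{equation}\label{basic}
\|\Delta_\Omega\|_2^2\leq\frac{2\lambda}{3}\|\Delta\|_*
+\lambda\big(\|M_0\|_*-\|\hat M\|_*\big).
\end{equation}

2. Let $P$ and $Q$ be the orthogonal projections onto the column space and the
row space of $M_0$. Split $\Delta=\Delta_1+\Delta_2$, where
\[
\Delta_1=P\Delta+(I-P)\Delta Q,\qquad \Delta_2=(I-P)\Delta(I-Q).
\]
The matrix $\Delta_1$ has rank at most $2r$ and is orthogonal to $\Delta_2$, so
$\|\Delta_1\|_*\leq\sqrt{2r}\,\|\Delta\|_2$. The matrices $M_0$ and $\Delta_2$ have
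orthogonal column spaces and orthogonal row spaces, so their nuclear norms add.
Hence
\[
\|\hat M\|_*\geq\|M_0\|_*+\|\Delta_2\|_*-\|\Delta_1\|_*
\geq\|M_0\|_*+\|\Delta\|_*-2\sqrt{2r}\,\|\Delta\|_2 .
\]
Inserting this in \eqref{basic} and using \eqref{norms}, we obtain
\begin{equation}\label{cone}
3\|\Delta_\Omega\|_2^2+\lambda\|\Delta\|_*\leq\lambda\sqrt{\kappa}\,D .
\end{equation}

3. Note that $\rho>0$, because $p>0$. Put $u=12\kappa\rho^2+t$ and
\[
K=\big\{A:\ \|A\|_\infty\leq1,\ \ \|A\|_*\leq u/\rho\big\}.
\]
Then $\bE\max_{A\in K}\langle\Sigma_R,A\rangle\leq u$, and Lemma \ref{key} gives
\[
\bE\exp\Big\{\max_{A\in K}\Big(\tfrac12\|A\|_{L_2(\Pi)}^2-\|A_\Omega\|_2^2\Big)\Big\}
\leq e^{2u}.
\]
By Markov's inequality, with probability at least $1-e^{-u}\geq1-e^{-t}$,
\begin{equation}\label{rsc}
\tfrac12\|A\|_{L_2(\Pi)}^2\leq\|A_\Omega\|_2^2+3u\qquad\text{for all }A\in K .
\end{equation}

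4. Let $\theta=\max(3a,\rho\|\Delta\|_*/u)$. By \eqref{output}, $\Delta/\theta\in K$.
By \eqref{cone}, $\|\Delta\|_*^2\leq\kappa D^2$, and so
\[
3u\theta^2\leq27a^2u+3\kappa\rho^2D^2/u\leq27a^2u+\tfrac14D^2 .
\]
On the event \eqref{rsc}, taking $A=\Delta/\theta$ and using \eqref{cone} again,
\[
\tfrac12D^2\leq\|\Delta_\Omega\|_2^2+3u\theta^2
\leq\tfrac13\lambda\sqrt\kappa\,D+27a^2u+\tfrac14D^2 .
\]
Since $\frac13\lambda\sqrt\kappa\,D\leq\frac18D^2+\frac29\kappa\lambda^2$, it follows that
\[
D^2\leq\tfrac{16}{9}\kappa\lambda^2+216\,a^2(12\kappa\rho^2+t),
\]
which is \eqref{bound_t}.

\medskip
5. If $r=0$, then $\Delta=0$ by \eqref{cone}, and \eqref{bound_d} is clear. Let
$r\geq1$. Fix a row or column of $\Sigma_R$ of length $M$. If it has $\nu$ nonzero
entries, then $\|\Sigma_R\|\geq\sqrt\nu\geq\nu/\sqrt M$. Taking expectations gives
$\rho\geq p\sqrt M$. As $d\leq2M\leq e^{2\sqrt M}$,
\[
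\log d\leq2\sqrt M\leq2\rho/p\leq p^{-1}(r\rho^2+1).
\]
Thus \eqref{bound_t} with $t=\log d$ implies \eqref{bound_d}. \qed

\section{Proof of Lemma \ref{key}}\label{proof_key}

Put $q_i=\pi_i/2$. We pass from one side of \eqref{intro_key} to the other
through the variables
\[
Z_k=\max_{x\in K}\Big\{\sum_{i\leq k}(q_i-\eta_i)x_i^2
+2\sum_{i>k}\epsilon_i\eta_ix_i\Big\},\qquad
V_k=\bE[Z_k\mid\eta_1,\dots,\eta_k],
\]
for $0\leq k\leq N$. Since $V_N=Z_N$ and $V_0=\bE Z_0$, the lemma says that
$\bE e^{V_N}\leq e^{V_0}$. It is therefore enough to show that
\begin{equation}\label{step}
\bE_k\,e^{V_k}\leq e^{V_{k-1}}\qquad(1\leq k\leq N),
\end{equation}
where $\bE_k$ averages over $(\eta_k,\epsilon_k)$ only.

Fix $k$ and the values of $\eta_1,\dots,\eta_{k-1}$, and write $q=q_k$. Let $h(x)$
be the sum of the terms with $i\neq k$ in the braces, and set
\[
f(w)=\max_{x\in K}\big\{h(x)+(q-w)x_k^2\big\},\qquad w\in\{0,1\}.
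\]
Let $g(w)$ be the average of $f(w)$ over the variables of index greater than $k$.
Then $V_k=g(\eta_k)$ and $Z_{k-1}=\max_{x\in K}\{h(x)+2\epsilon_k\eta_kx_k\}$.

As $0\leq x_k^2\leq1$, the difference $f(0)-f(1)$ lies in $[0,1]$, and so does its
average $\delta=g(0)-g(1)$. On this interval $1-e^{-\delta}\geq\delta/2$. Hence
\begin{equation}\label{half1}
\bE_k\,e^{V_k}=e^{g(0)}\big(1-2q(1-e^{-\delta})\big)
\leq e^{g(0)-q\delta}=e^{(1-q)g(0)+qg(1)} .
\end{equation}

Now fix the variables of index greater than $k$ as well. Let $y,z\in K$ attain the
maxima $f(0)$ and $f(1)$, and choose $\tau\in\{-1,1\}$ with
$\tau(y_k-z_k)=|y_k-z_k|$. Using $y_k^2-z_k^2\leq2|y_k-z_k|$, we find
\begin{align*}
(1-q)f(0)+qf(1)&=(1-q)h(y)+qh(z)+q(1-q)(y_k^2-z_k^2)\\
&\leq(1-2q)h(y)+q\{h(y)+2\tau y_k\}+q\{h(z)-2\tau z_k\}\\
&\leq\bE_kZ_{k-1}.
\end{align*}
The last line holds because $\epsilon_k\eta_k$ takes the values $0,\tau,-\tau$ with
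probabilities $1-2q,q,q$. Averaging over the variables of index greater than $k$
gives $(1-q)g(0)+qg(1)\leq V_{k-1}$. With \eqref{half1}, this proves
\eqref{step}. \qed

\section{Proof of Theorem \ref{thm_rate} and Corollary \ref{cor_rate}}\label{proof_rate}

Proposition \ref{bvh} applies to $\Sigma$ with $v=\sigma\sqrt L$ and $\beta=b$. With
$s=\sqrt{2\log d}$, it shows that $\lambda\geq3\|\Sigma\|$ with probability at least
$1-1/d$. It also applies to $\Sigma_R$ with $v=\sqrt L$ and $\beta=1$, and
integration of the tail gives $\rho\leq3\sqrt{2L}+c^*(\sqrt{\log d}+1)$. By
\eqref{bound_t} with $t=\log d$, with probability at least $1-2/d$,
\begin{equation}\label{almost}
\|\hat M-M_0\|_{L_2(\Pi)}^2\leq C\,p^{-1}r\,\big\{(a\vee\sigma)^2L+(a^2+b^2)\log d\big\}.
\end{equation}
Here we used $p\leq1$ and, for $r=0$, the fact that $\hat M=M_0$ by \eqref{cone}.

It remains to replace $a^2\log d$ by $a^2\log m$ when $r\geq1$. We have
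$pM\leq L$ and $n\leq mL$. If $pm\geq1$, then
\[
\log d\leq\log m+\log(2M/m)\leq\log m+M/m\leq\log m+L,
\]
and \eqref{almost} suffices. If $pm<1$, then \eqref{output} gives directly
\[
\|\hat M-M_0\|_{L_2(\Pi)}^2\leq9a^2n\leq9a^2L/p .
\]
Together with \eqref{norms}, this proves Theorem \ref{thm_rate}. If $n\geq m\log d$,
then $\log m\leq\log d\leq L$. Since $\sigma\leq b$, Corollary \ref{cor_rate}
follows. \qed

\end{document}
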